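\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bP}{\mathbf P}
\newcommand{\n}{\mathbf n}
\newcommand{\m}{\mathbf m}
\newcommand{\calC}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\mathsf g}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\con}[1]{\stackrel{#1}{\longleftrightarrow}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of emergent planarity\\ in finite-range two-dimensional Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
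Aizenman, Duminil-Copin, Tassion and Warzel showed that the boundary spin correlations of a critical finite-range Ising ferromagnet on the half-plane are asymptotically Pfaffian. We give a shorter proof of their theorem, in the same generality. The Russo--Seymour--Welsh theory on which the original proof rests is replaced by two applications of an elementary correlation inequality to a model with one extra spin, which records the parity of the winding around a hole. The same inequality supplies the required regularity of the boundary two-point function.
\end{abstract}

\section{Introduction}

\subsection{Outline}

The planar Ising model can be described in terms of free fermions \cite{SML}. One expression of this fact is the identity of Groeneveld, Boel and Kasteleyn \cite{GBK}: for spins on the boundary of a planar graph, every correlation function is the Pfaffian of the two-point functions. The exact identity is tied to planarity; a converse has recently been proved by van Engelenburg, Heeney and Lis \cite{EHL}.

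Universality suggests that the identity should reappear at large distances in critical two-dimensional models which are not planar. For weak perturbations of the nearest-neighbor model, constructive renormalization confirms this and also identifies the scaling limit \cite{CGG}. For finite-range ferromagnetic interactions of arbitrary strength, the asymptotic identity is the main theorem of Aizenman, Duminil-Copin, Tassion and Warzel \cite{ADTW}. To our knowledge, theirs is the only earlier proof in that generality.

That proof reduces the theorem to showing that two crossing paths in a random current are unlikely to remain disconnected. We keep this reduction and replace the long analysis which follows it. In particular, we do not use the random-cluster model and its coupling to currents, the renormalization of crossing probabilities, Russo--Seymour--Welsh (RSW) theory, gluing by local surgery, backbones, or the Messager--Miracle-Sol\'e inequality. No result of \cite{ADTW} is assumed.

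\subsection{The model and the classical inputs}

Let $J_{x,y}=J(x-y)$ be coupling constants on $\Z^2$. We assume that
\begin{itemize}
\item[(i)] $J\ge0$, and $J(v)=0$ when $\|v\|>R$, where $\|\cdot\|$ is the supremum norm and $R$ is an integer;
\item[(ii)] the graph whose edges are the pairs with $J_{x,y}>0$ is connected;
\item[(iii)] $J(a,b)=J(-a,b)=J(a,-b)=J(b,a)$.
\end{itemize}
All graphs below are subgraphs of this graph, and a set of vertices stands for the subgraph it induces. We write $\bbH=\Z\times\Z_{\ge0}$, $\Lambda_r(v)=\{x:\|x-v\|\le r\}$ and $\Lambda_r=\Lambda_r(0)$. Edges are drawn as straight segments, and paths are self-avoiding. Two edges or paths \emph{cross} if their drawings have a common point.

On a finite graph $G$, the Ising state $\av{\cdot}_G$ gives $\sigma\in\{\pm1\}^{V(G)}$ a probability proportional to $\exp(\beta\sum_{xy\in E(G)}J_{x,y}\sigma_x\sigma_y)$. Set $\sigma_A=\prod_{x\in A}\sigma_x$. Let $\beta_c$ be the critical inverse temperature on $\Z^2$. \emph{Throughout, $\beta\ge\beta_c$ is fixed.} The letters $c,C$ denote positive constants which depend only on $J$, $\beta$ and any parameters shown as subscripts.

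Apart from textbook facts, the proof uses three classical results.

\medskip\noindent
\emph{Griffiths' inequalities} \cite{Gri,KS}. For any ferromagnetic interaction, including one with many-spin terms, $\av{\sigma_A}_G$ is non-negative and increasing in $G$, and $\av{\sigma_A}_G\av{\sigma_B}_G\le\av{\sigma_A\sigma_B}_G$. States on infinite graphs are defined as the increasing limits.

\medskip\noindent
\emph{The Simon--Lieb bound} \cite{Sim,Lie}, in the form given in \cite[Section 2.2]{DT}. For $\beta\ge\beta_c$ and every $r\ge1$,
\begin{equation}\label{eq:SL}
\sum_{x\in\Lambda_r}\sum_{y\notin\Lambda_r}\tanh(\beta J_{x,y})\av{\sigma_0\sigma_x}_{\Lambda_r}\ge1 .
\end{equation}

\noindent
\emph{The Burton--Keane theorem} \cite{BK,GKN}. Consider a translation-invariant bond percolation on our graph on $\Z^2$, in which the conditional probability that an edge is open, given all other edges, is bounded away from zero. Then almost surely there is at most one infinite cluster.

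\subsection{The asymptotic Pfaffian formula}

Let $X=\{x_1,\dots,x_{2n}\}\subset\Z\times\{0\}$ be listed from left to right, and set $d(X)=\min_{i\ne j}\|x_i-x_j\|$. Write $\Pf(X)$ for the Pfaffian of the array $(\av{\sigma_{x_i}\sigma_{x_j}}_\bbH)_{i<j}$. It is determined by $\Pf(\emptyset)=1$ and
\begin{equation}\label{eq:pf}
\Pf(X)=\sum_{l=2}^{2n}(-1)^l\av{\sigma_{x_1}\sigma_{x_l}}_\bbH\,\Pf(X\setminus\{x_1,x_l\}).
\end{equation}
At $\beta=\beta_c$, the following statement is \cite[Theorem 1.2]{ADTW}.

\begin{theorem}\label{thm:main}
For every $n\ge1$,
\[
\av{\sigma_{x_1}\cdots\sigma_{x_{2n}}}_\bbH=\Pf(X)\,[1+o(1)],
\]
where $o(1)$ tends to zero as $d(X)\to\infty$, uniformly in $X$.
\end{theorem}

\subsection{Idea of the proof}

In the random current representation, the points of $X$ are paired by paths in a current $\n_1$. The correlations obey the recursion \eqref{eq:pf} up to an error which comes from \emph{avoided crossings}: two of the paths cross, but remain disconnected even after an independent sourceless current $\n_2$ is added. Far from the boundary, the next result makes this unlikely. (The notation is recalled in Section~\ref{sec:RC}.)

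\begin{theorem}\label{thm:connect}
For every $\delta>0$ there is $M$ with the following property. If $G\supset\Lambda_M$ is finite, and $\gamma,\gamma'$ are paths in $G$ from $\Lambda_R$ to the complement of $\Lambda_{M-1}$, then
$\bP^\emptyset_G[\gamma\con{\n}\gamma']\ge1-\delta$.
\end{theorem}

The main task is to produce a cycle around an arbitrarily large hole with probability bounded from below. We express this probability through the expectation of an extra spin $\sigma_*$, which makes it monotone in the graph. We may therefore work in the half-plane, where paths between boundary points can be forced to cross. We take four boundary points whose two-point functions are comparable, and put the hole at a height where a path has a fair chance of passing on either side of it. One switching then gives two overlapping arcs above the hole, and a second one turns them into a cycle around it.

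Near the boundary, the same switching shows that the two-point function is log-convex up to a constant. This implies that a path is unlikely to visit any prescribed site close to the boundary, and it suffices to prescribe a bounded number of sites.

Three ideas come from \cite{ADTW}: the reduction to avoided crossings, the use of cycles of $\n_2$ to connect the two paths, and the decomposition of a path into excursions away from the boundary. The spin $\sigma_*$ is a disorder line of Kadanoff and Ceva \cite{KC} whose presence is summed over, as with the twists of 't~Hooft \cite{tH}. For a different problem on random currents, surgery has also been replaced by independent sprinkling in \cite{GPPS}.

\paragraph{Organization of the paper}
Section~\ref{sec:RC} contains the tools, and Section~\ref{sec:g} the estimates on the boundary two-point function. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:connect}, which is then proved in Section~\ref{sec:cycles}.

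\section{Random currents}\label{sec:RC}

\subsection{Currents, the flux spin, and switching}

We recall the representation of \cite{GHS,Aiz}. For an edge $e=xy$ put $\partial e=\{x,y\}$. The \emph{source set} $\partial\eta$ of a set $\eta$ of edges is the symmetric difference of the sets $\partial e$, $e\in\eta$. A \emph{current} on a finite graph $G$ is a function $\n:E(G)\to\Z_{\ge0}$. We denote by $\eta=\eta(\n)$ the set of edges on which it is odd, and put $\partial\n=\partial\eta$. Expanding the exponentials gives
\[
\av{\sigma_A}_G=\frac{Z_G(A)}{Z_G(\emptyset)},\qquad Z_G(A)=\sum_{\partial\n=A}w(\n),\qquad w(\n)=\prod_e\frac{(\beta J_e)^{\n_e}}{\n_e!}.
\]
Let $\bP^A_G$ be the probability measure proportional to $w$ on $\{\partial\n=A\}$, and let $\bP_G^{A,B}=\bP^A_G\otimes\bP^B_G$. An edge is \emph{open} if $\n_e>0$. We write $\con{\n}$ for connection by open edges, and a plain $\leftrightarrow$ for connection in $\eta$. Under $\bP^A_G$, the set $\eta$ has weight $\prod_{e\in\eta}\tanh(\beta J_e)$, and
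\begin{equation}\label{eq:sprinkle}
\text{given $\eta$, the edges $e\notin\eta$ are open independently, with probabilities $1-1/\cosh(\beta J_e)$.}
\end{equation}

We also need a variant of the model. Let $u\in\Z^2$ lie off the drawing of $G$, and let $\ell$ be an upward ray from $u$ with irrational slope. The \emph{flux model} has one more spin $\sigma_*$, and each edge $xy$ which meets $\ell$ contributes $J_{x,y}\sigma_x\sigma_y\sigma_*$ in place of $J_{x,y}\sigma_x\sigma_y$. We write $[\,\cdot\,]_G$ for its state. It is ferromagnetic, so Griffiths' inequalities apply. Its current expansion is the one above, with $\partial e=\{x,y,*\}$ for the edges which meet $\ell$. Thus $*$ is a source exactly when $\eta$ crosses $\ell$ an odd number of times. Splitting the ordinary currents according to this parity gives, for $A\subset V(G)$,
\begin{equation}\label{eq:flux}
\av{\sigma_A}_G=\frac{[\sigma_A]_G+[\sigma_A\sigma_*]_G}{1+[\sigma_*]_G},\qquad
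\bP^\emptyset_G[\eta\text{ crosses $\ell$ an odd number of times}]=\frac{[\sigma_*]_G}{1+[\sigma_*]_G}.
\end{equation}

Lemmas~\ref{lem:switch} and~\ref{lem:glue} hold for both models, with the same proofs. The first is a standard form of the switching lemma \cite{GHS,Aiz,ADS}.

\begin{lemma}[Switching]\label{lem:switch}
Let $H\subset G$ be finite. Let $\mathcal F_{B'}$ be the event that some set of edges of $H$, all open in $\n_1+\n_2$, has source set $B'$. Then
\[
\av{\sigma_A}_G\av{\sigma_B}_H\,(\bP^A_G\otimes\bP^B_H)[\mathcal F_{B'}]\le\av{\sigma_A\sigma_B\sigma_{B'}}_G\av{\sigma_{B'}}_H,
\]
with equality if $B=\emptyset$.
\end{lemma}

\begin{proof}
For a current $\m$ on $G$, take $\m_e$ copies of each edge $e$ of $H$, and let $N_B(\m)$ count the sets of copies with source set $B$. Since $\partial$ is linear modulo $2$, the number $N_B(\m)$ is either $0$ or $N_\emptyset(\m)$. If $\m=\n_1+\n_2$, then $w(\n_1)w(\n_2)=w(\m)\prod_e\binom{\m_e}{\n_{2,e}}$. After multiplication by $Z_G(\emptyset)Z_H(\emptyset)$, the two sides are therefore the sums, over $\partial\m=A\Delta B$, of $w(\m)N_B(\m)\mathbb I[N_{B'}(\m)>0]$ and of $w(\m)N_{B'}(\m)$.
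\end{proof}

For the ordinary model, the case $B=\emptyset$, $B'=\{x,y\}$ gives
\begin{align}
\av{\sigma_A}_G\,\bP^A_G[x\leftrightarrow y]&\le\av{\sigma_A}_G\,\bP^{A,\emptyset}_G[x\con{\n_1+\n_2}y]=\av{\sigma_x\sigma_y}_G\av{\sigma_A\sigma_x\sigma_y}_G,\label{eq:hit}\\
\av{\sigma_A}_G&\le\sum_{y\in A\setminus\{x\}}\av{\sigma_x\sigma_y}_G\av{\sigma_{A\setminus\{x,y\}}}_G\qquad(x\in A),\label{eq:gauss}\\
\av{\sigma_x\sigma_y}_G\,\bP_G^{\{x,y\}}[x\nleftrightarrow S]&\le\av{\sigma_x\sigma_y}_{G\setminus S}\qquad(S\subset V(G)\setminus\{x,y\}).\label{eq:avoid}
\end{align}
Here \eqref{eq:gauss} follows from \eqref{eq:hit} because every source is connected to another one, and \eqref{eq:avoid} uses $H=G\setminus S$.

\subsection{A gluing inequality}

Fix $L\ge R$ so large that all vertices of $\Lambda_R$ are connected inside $\Lambda_L$. Then $\Lambda_L$ is connected. Indeed, choose $(a,b)\ne0$ with $J(a,b)>0$. From any vertex of $\Lambda_L$, alternate steps $(\pm a,\pm b)$ and $(\pm b,\pm a)$, moving each coordinate in the direction of $0$. This leads to $\Lambda_R$ without leaving $\Lambda_L$.

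A \emph{tile} is a translate of the graph $\Lambda_L$, and a \emph{domain} is a union of tiles. The half-plane is a domain. If two edges of a domain cross, the convex hulls of tiles containing them intersect, so these tiles share a vertex. Hence \emph{two crossing edges of a domain are connected by two of its tiles}. Griffiths' inequality along a chain of tiles also gives
\begin{equation}\label{eq:move}
\av{\sigma_A\sigma_v}_\bbH\le C_r\av{\sigma_A\sigma_{v'}}_\bbH\qquad\text{if }\|v-v'\|\le r.
\end{equation}

\begin{lemma}[Gluing]\label{lem:glue}
Let $D$ be a finite domain and $\mathcal B$ a family of source sets. Suppose that, whenever $\eta_1,\eta_2\subset E(D)$ have source sets $A$ and $B$, one can add at most four tiles of $D$ to $\eta_1\cup\eta_2$ so that the result contains a set of edges whose source set belongs to $\mathcal B$. Then
\[
c\,\av{\sigma_A}_D\av{\sigma_B}_D\le\sum_{B'\in\mathcal B}\av{\sigma_A\sigma_B\sigma_{B'}}_D\av{\sigma_{B'}}_D .
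\]
\end{lemma}

\begin{proof}
Condition on the odd parts of both currents. By \eqref{eq:sprinkle}, all edges of the added tiles are open with probability at least $c$. Hence $\sum_{B'}\bP_D^{A,B}[\mathcal F_{B'}]\ge c$, and Lemma~\ref{lem:switch} applies.
\end{proof}

We use this lemma in infinite domains by taking limits along finite ones.

\subsection{Infinite volume}

We do not assume that the phase transition is continuous. The following standard facts (cf.\ \cite{ADS}) will cover the possibility of long-range order. A function of the spins is \emph{even} if it is invariant under $\sigma\mapsto-\sigma$.

\begin{lemma}\label{lem:mix}
Let $\bbG$ be $\Z^2$ or $\bbH$.
\begin{itemize}
\item[(a)] Let $f_1,\dots,f_q$ be bounded, measurable and even. If they are moved far from each other by translations of $\bbG$, the expectation of their product tends to $\prod_i\av{f_i}_\bbG$.
\item[(b)] The limit $m_\bbG^2=\lim_N\frac1N\sum_{j=1}^N\av{\sigma_0\sigma_{(j,0)}}_\bbG$ exists. If $m_\bbG>0$ and $F$ is a finite, possibly empty, set of edges, then $\av{\sigma_X}_{\bbG\setminus F}\to m_\bbG^{2n}$ as the $2n$ points of $X\subset\Z\times\{0\}$ move away from each other and from $F$.
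\item[(c)] As $r\to\infty$, the measures $\bP_G^\emptyset$ with $G\supset\Lambda_r$ converge locally to a measure $\bP$ on $\Z^2$, which is translation invariant and mixing.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\kappa_F=\exp(-\beta\sum_{xy\in F}J_{x,y}\sigma_x\sigma_y)$, so that $\av{f\kappa_F}_\bbG=\av f_{\bbG\setminus F}\av{\kappa_F}_\bbG$. If $F$ avoids $\Lambda_r$, then $\av{\sigma_A}_{\bbG\cap\Lambda_r}\le\av{\sigma_A}_{\bbG\setminus F}\le\av{\sigma_A}_\bbG$. So for local $f$ we have $\av f_{\bbG\setminus F}\to\av f_\bbG$ as $r\to\infty$, uniformly in such $F$. Since $\kappa_F\kappa_{F'}=\kappa_{F\cup F'}$ for disjoint sets, induction on $q$ gives (a) for the functions $\kappa_F$. Their linear span contains every $\sigma_{\partial F}$, hence every local even function, as $\bbG$ is connected. The general case follows by bounded approximation in $L^1$.

(b) By the ergodic theorem, $\Phi=\lim_N\frac1N\sum_{j=1}^N\sigma_{(j,0)}$ exists almost surely and is invariant under horizontal shifts. Thus $m_\bbG^2=\av{\sigma_0\Phi}_\bbG=\av{\Phi^2}_\bbG$. The function $\Phi^2$ is even and invariant, so by (a) it equals $m_\bbG^2$ almost surely. Hence $\sigma_X=m_\bbG^{-2n}\prod_i(\sigma_{x_i}\Phi)$. Now apply (a) to $\kappa_F$ and to these translates of the even function $\sigma_0\Phi$.

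(c) We have $\bP^\emptyset_G[\eta\cap F=\emptyset]=\av{\kappa_F}_G\prod_{e\in F}\cosh(\beta J_e)$, and these probabilities determine the law of $\eta$. So this law converges, and the limit is translation invariant and, by (a), mixing. Given $\eta$, the values $\n_e$ are independent with laws depending only on $J_e$ and on their parities, so the same holds for $\n$.
\end{proof}

\section{The boundary two-point function}\label{sec:g}

Set $g(k)=\av{\sigma_0\sigma_{(k,0)}}_\bbH$. Take four boundary points $y_1,\dots,y_4$, from left to right, and write $\av{ij}$ for $\av{\sigma_{y_i}\sigma_{y_j}}$. A path from $y_1$ to $y_3$ crosses any path from $y_2$ to $y_4$, and two tiles then connect all four points. Lemma~\ref{lem:glue} therefore gives
\begin{equation}\label{eq:cross}
\av{13}_\bbH\av{24}_\bbH\le C\av{12}_\bbH\av{34}_\bbH,\qquad
\av{13}_\bbH\av{24}_\bbH\le C\av{14}_\bbH\av{23}_\bbH .
\end{equation}
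For planar graphs these inequalities hold with $C=1$; see \cite{GBK,Lis}.

\begin{lemma}\label{lem:g}
The function $g$ has the following properties.
\begin{itemize}
\item[(a)] $g(b)\le Cg(a)$ for $1\le a\le b$.
\item[(b)] $g(k)\ge ck^{-4}$ for $k\ge1$.
\item[(c)] If $g(k)\to0$, then $g(a)g(b)/g(a+b)\to0$ as $\min(a,b)\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $a<b$, apply the first inequality of \eqref{eq:cross} at the abscissas $0,a,b,a+b$.

(b) By \eqref{eq:SL}, some vertex $v$ within distance $R$ of a side of $\Lambda_k$ has $\av{\sigma_0\sigma_v}_{\Lambda_k}\ge c/k$. Use the symmetries of the boxes $\Lambda_k((0,k))$ and $\Lambda_k((2k,k))$, together with \eqref{eq:move}. For some $|a|\le k$, any two consecutive points of the sequence
\[
(a,0),\quad(0,k),\quad(k,k+a),\quad(2k,k),\quad(2k+a,0)
\]
then have correlation at least $c/k$ in $\bbH$. Griffiths' inequality gives $g(2k)\ge(c/k)^4$, and (a) concludes.

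(c) The second inequality of \eqref{eq:cross}, at the abscissas $0,s,s+k,s+k'$, reads
\begin{equation}\label{eq:convex}
\frac{g(k+s)}{g(k)}\le C\,\frac{g(k'+s)}{g(k')}\qquad(1\le k<k',\ s\ge1).
\end{equation}
Fix $t\ge1$. By (b), some $k$ satisfies $g(k+t)\ge g(k)/2$. For $a>k$, \eqref{eq:convex} with $s=t$ gives $g(a)\le2Cg(a+t)$. For $b>t$, \eqref{eq:convex} with $s=a$ gives $g(a+t)g(b)\le Cg(t)g(a+b)$. So the upper limit of the ratio in (c) is at most $2C^2g(t)$. Let $t\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Reduction to avoided crossings}

If $m_\bbH>0$, then $\av{\sigma_X}_\bbH$ and $\Pf(X)$ both tend to $m_\bbH^{2n}$, by Lemma~\ref{lem:mix}(b) and \eqref{eq:pf}, and the theorem holds. We therefore assume that $m_\bbH=0$. By Lemma~\ref{lem:g}(a), this implies $g(k)\to0$.

We work in the graph $G$ on the lattice points of a large rectangle $Q=[-W,W]\times[0,N]$. For $i<j<k<l$, let $\mathcal A_{ijkl}$ be the event that $x_i\leftrightarrow x_k$ and $x_j\leftrightarrow x_l$ in $\eta(\n_1)$, while $x_i$ and $x_j$ are not connected in $\n_1+\n_2$. The next lemma is the reduction of \cite[Section 4.2]{ADTW}.

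\begin{lemma}\label{lem:reduce}
We have
\[
\Big|\av{\sigma_X}_G-\sum_{l=2}^{2n}(-1)^l\av{\sigma_{x_1}\sigma_{x_l}}_G\av{\sigma_{X\setminus\{x_1,x_l\}}}_G\Big|\le n\av{\sigma_X}_G\sum_{i<j<k<l}\bP_G^{X,\emptyset}[\mathcal A_{ijkl}].
\]
\end{lemma}

\begin{proof}
Let $I=\{l:x_1\con{\n_1+\n_2}x_l\}$. By \eqref{eq:hit}, the difference on the left is $\av{\sigma_X}_G$ times the expectation of $\sum_{l\in I}(-1)^{l+1}$. This sum is at most $n$ in absolute value. We show that it vanishes if no $\mathcal A_{ijkl}$ occurs.

Pair the indices so that paired sources are connected in $\eta(\n_1)$. Join two pairs when they interlace, and call the set of indices in a connected component a \emph{block}. By assumption, $I$ is a union of blocks. Consider a block and a pair $\{s,t\}$ outside it, with $s<t$. Each pair of the block lies inside or outside the interval $[s,t]$, and pairs of these two kinds do not interlace. So the whole block lies inside or outside $[s,t]$. It follows that the indices strictly between two consecutive elements of the block are paired among themselves. The elements of a block thus alternate in parity. As their number is even, the block contributes zero.
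\end{proof}

\subsection{Crossings near the boundary}

Fix an integer $M$. The \emph{rim} is the set of vertices of $G$ within distance $M+R$ of $\partial Q$. In this subsection, $W$ is large depending on $X$ and $M$, and $N$ is large depending also on $W$.

We claim that there is a positive non-increasing function $\ep(K)\to0$, depending on $M$ but not on $X$, such that for $1\le K\le d(X)$, distinct $x,y\in X$ and $z$ in the rim,
\begin{equation}\label{eq:rim}
\av{\sigma_x\sigma_z}_G\av{\sigma_z\sigma_y}_G\le\ep(K)\av{\sigma_x\sigma_y}_G\qquad\text{if }\dist(z,\{x,y\})\ge K.
\end{equation}
For $K\le M+R$, Griffiths' inequality gives this as soon as $\ep(K)\ge1$. For larger $K$, take $G$ so large that $\av{\sigma_x\sigma_y}_G\ge\frac12\av{\sigma_x\sigma_y}_\bbH$, and let $a,b$ be the horizontal distances from $z$ to $x,y$. There are three cases.
\begin{itemize}
\item If $z$ is near the bottom, then $a,b\ge K$, and the left side is at most $C_Mg(a)g(b)$ by \eqref{eq:move}. Either $a+b=\|x-y\|$ and Lemma~\ref{lem:g}(c) applies, or $\max(a,b)\ge\|x-y\|$ and we use Lemma~\ref{lem:g}(a) and $g\to0$. This case determines $\ep$.
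\item If $z$ is near a vertical side, reflect $x$ in the vertical line through $z$. Griffiths' inequality gives $\av{\sigma_x\sigma_z}_\bbH^2\le g(2a)$, which tends to zero as $W\to\infty$.
\item If $z$ is near the top, then $\av{\sigma_x\sigma_z}_G\to0$ as $N\to\infty$ with $W$ fixed, since correlations decay in a strip of fixed width.
\end{itemize}

Let $\calC_x$ denote the cluster of $x$ in $\eta$. The next lemma says that a site of the rim chosen by one cluster is rarely reached by the other sources.

\begin{lemma}\label{lem:target}
Let $x\in X$ and $1\le K\le d(X)$, and let $z$ be a vertex of the rim which is a function of $\calC_x$. Then
\[
\bP^X_G\big[z\leftrightarrow X\setminus\calC_x,\ \dist(z,X\setminus\calC_x)\ge K\big]\le C_n\,\ep(K).
\]
\end{lemma}

\begin{proof}
Fix a value $\Gamma$ of $\calC_x$, and put $Y=X\cap\Gamma$ and $X'=X\setminus\Gamma$. We may assume that $z\notin\Gamma$ and $\dist(z,X')\ge K$. The weight of $\eta$ factorizes over $\Gamma$ and the graph $G\setminus\Gamma$ on the remaining vertices, so
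\[
\av{\sigma_X}_G\,\bP^X_G[\calC_x=\Gamma,\ z\leftrightarrow X']
=\av{\sigma_Y}_G\,\bP_G^Y[\calC_x=\Gamma]\cdot\av{\sigma_{X'}}_{G\setminus\Gamma}\,\bP^{X'}_{G\setminus\Gamma}[z\leftrightarrow X'].
\]
By \eqref{eq:hit}, \eqref{eq:gauss}, \eqref{eq:rim} and Griffiths' inequalities, the product of the last two factors is at most
\[
\sum_{\substack{y,y'\in X'\\ y\ne y'}}\av{\sigma_y\sigma_z}_G\av{\sigma_z\sigma_{y'}}_G\av{\sigma_{X'\setminus\{y,y'\}}}_G\le4n^2\ep(K)\av{\sigma_{X'}}_G .
\]
Sum over $\Gamma$ for a given $Y$, use $\av{\sigma_Y}_G\av{\sigma_{X'}}_G\le\av{\sigma_X}_G$, and sum over $Y\subset X$.
\end{proof}

Fix $i<j<k<l$, and let $\mathcal E=\{x_i\leftrightarrow x_k,\ x_j\leftrightarrow x_l,\ x_i\nleftrightarrow x_j\}$. On $\mathcal E$, let $\gamma$ and $\gamma'$ be the first paths of $\eta$, in some fixed ordering, from $x_i$ to $x_k$ and from $x_j$ to $x_l$. Note that $\gamma$ is a function of $\calC_{x_i}$. A crossing of $\gamma$ and $\gamma'$ is \emph{deep} if its distance to $\partial Q$ exceeds $M$.

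\begin{proposition}\label{prop:deep}
Let $K\ge1$ and $K'=K+M+2R$. If $d(X)>K'$, then
\[
\bP_G^X[\mathcal E,\ \text{no deep crossing}]\le C_{n,M}\,\ep(K)+C_{n,M,K}\,\ep(d(X)-K').
\]
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the event that, for some $y\in X$, a vertex of the rim in $\Lambda_{K'}(y)$ is connected to $X\setminus\calC_y$. Applying Lemma~\ref{lem:target} to each of these vertices bounds the probability of $\mathcal N$ by the second term. Assume now that $\mathcal E\setminus\mathcal N$ occurs and that there is no deep crossing.

The vertical segments of length $M$ above $x_j$ and $x_l$ cut the frame $\{p\in Q:\dist(p,\partial Q)\le M\}$ into two closed pieces, one containing $x_k$ and the other $x_i$. Since $\mathcal N$ fails, $\gamma$ meets neither segment. Follow $\gamma$ from $x_i$. Let $q$ be its first point in the piece containing $x_k$, and $p$ its last point before $q$ in the other piece. Between $p$ and $q$ it stays outside the frame. Extend this arc by shortest segments from $p$ and $q$ to $\partial Q$. The endpoints of the resulting curve separate $x_j$ from $x_l$ on $\partial Q$, so $\gamma'$ meets the curve. As there is no deep crossing, it meets one of the two added segments.

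Thus $\gamma'$ contains a vertex $z$ of the rim within distance $M+R$ of $\{p,q\}$. There are at most $C_M$ candidates for $z$, and they are determined by $\calC_{x_i}$. The path $\gamma$ has a vertex in the rim within distance $M+2R$ of $z$. Since $\mathcal N$ fails, this forces $\dist(z,X\setminus\calC_{x_i})\ge K$. Applying Lemma~\ref{lem:target} to each candidate gives the first term.
\end{proof}

\subsection{Conclusion, using Theorem~\ref{thm:connect}}

Fix $\delta>0$ and take $M$ from Theorem~\ref{thm:connect}. On $\mathcal A_{ijkl}$, the current $\n_1$ belongs to $\mathcal E$. Condition on $\n_1$, and suppose that $\gamma$ and $\gamma'$ have a deep crossing. If $v$ is a lattice point nearest to it, then $\Lambda_M(v)\subset G$, and both paths join $\Lambda_R(v)$ to the complement of $\Lambda_{M-1}(v)$. So $\n_2$ connects them with probability at least $1-\delta$. In Proposition~\ref{prop:deep}, take first $K$ and then $d(X)$ large. We obtain $\bP_G^{X,\emptyset}[\mathcal A_{ijkl}]\le3\delta$.

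Let $N\to\infty$ and then $W\to\infty$ in Lemma~\ref{lem:reduce}. Since $\delta$ is arbitrary,
\[
\av{\sigma_X}_\bbH=\sum_{l=2}^{2n}(-1)^l\av{\sigma_{x_1}\sigma_{x_l}}_\bbH\av{\sigma_{X\setminus\{x_1,x_l\}}}_\bbH+o(1)\av{\sigma_X}_\bbH ,
\]
uniformly as $d(X)\to\infty$. By Griffiths' inequality, each term of the sum is at most $\av{\sigma_X}_\bbH$ in absolute value. Induction on $n$ and \eqref{eq:pf} now give $\Pf(X)=[1+o(1)]\av{\sigma_X}_\bbH$, which is Theorem~\ref{thm:main}.\qed

\section{Cycles around a hole}\label{sec:cycles}

\subsection{A lower bound for the flux spin, and the proof of Theorem~\ref{thm:connect}}

Let $D_k$ be the union of all tiles disjoint from $\Lambda_k$, and consider the flux model on $D_k$ with $u=0$.

\begin{proposition}\label{prop:flux}
There is $c_0>0$ such that $[\sigma_*]_{D_k}\ge c_0$ for every $k\ge1$.
\end{proposition}

We first explain why this suffices.

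\begin{proof}[Proof of Theorem~\ref{thm:connect}]
It is enough to show that any two fixed infinite paths $\gamma,\gamma'$ are $\bP$-almost surely connected by open edges. Indeed, if the theorem failed for some $\delta$ and all $M$, then along a subsequence the offending paths would converge to infinite paths. With $\bP$-probability larger than $1-\delta$, two fixed initial segments of these would be connected inside a fixed box. This contradicts the local convergence in Lemma~\ref{lem:mix}(c).

\medskip\noindent
\textbf{Case 1: the open cluster of $0$ is infinite with positive probability.}
Take a sparse sequence of vertices on $\gamma$. By mixing and Chebyshev's inequality, almost surely one of them lies in an infinite open cluster. The same holds for $\gamma'$. By \eqref{eq:sprinkle} and the Burton--Keane theorem, the infinite cluster is unique.

\medskip\noindent
\textbf{Case 2: all open clusters are finite.}
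Fix $k\ge R$, and make three choices in turn:
\begin{itemize}
\item $k'\ge k$ such that $\bP[\Lambda_k\leftrightarrow\Z^2\setminus\Lambda_{k'}]\le1/4$;
\item a finite domain $D\subset D_{k'}$ such that $[\sigma_*]_D\ge c_0/2$;
\item $r\ge k'$ such that $D\subset\Lambda_r$ and $\bP[D\leftrightarrow\Z^2\setminus\Lambda_r]\le1/4$.
\end{itemize}
In a large finite box $G$, let $S$ be the union of the clusters of $\eta$ which meet $\Lambda_k$ or $G\setminus\Lambda_r$. Given $S$, the rest of $\eta$ is distributed as under $\bP^\emptyset_{G\setminus S}$. If $S\cap D=\emptyset$, then by \eqref{eq:flux} and monotonicity it crosses $\ell$ an odd number of times with probability at least $c_0/4$. In that case, one of the cycles into which it decomposes has odd winding number around $0$. The event $\{S\cap D=\emptyset\}$ is local and has $\bP$-probability at least $1/2$. Letting $G\to\Z^2$, we find
\[
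\bP[\eta\text{ has a cycle in $\Lambda_r\setminus\Lambda_k$ with odd winding number around }0]\ge c_0/8 .
\]
So with probability at least $c_0/8$ there is such a cycle outside every $\Lambda_k$. This event is translation invariant, because a cycle outside $\Lambda_k$ has the same winding number around all points of $\Lambda_{k-R}$. It therefore has probability one.

For large $k$, such a cycle crosses both $\gamma$ and $\gamma'$, and four tiles connect it to both paths. Letting $k$ grow, we find infinitely many disjoint groups of tiles of this kind. By \eqref{eq:sprinkle}, almost surely one group is entirely open.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:flux} when $m_{\Z^2}=0$}

By Lemma~\ref{lem:g}(b), there are infinitely many $s$ with $g(8s)\ge8^{-5}g(s)$. For such $s$, choose the integer $t\in[s,2s]$ which minimizes $\theta:=\av{\sigma_0\sigma_{(2t,0)}}_{\Z^2}$. Since $m_{\Z^2}=0$, we can make $\theta$ as small as we like by taking $s$ large. Put
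\[
y_1=(-3t,0),\quad y_2=(-t,0),\quad y_3=(t,0),\quad y_4=(3t,0),\qquad \g=g(4t)=\av{13}_\bbH .
\]
By Lemma~\ref{lem:g}(a), $\av{ij}_\bbH\le Cg(s)$ for $i\ne j$, and $g(8s)\le C\g$. With \eqref{eq:gauss}, this gives
\begin{equation}\label{eq:scale}
\av{ij}_\bbH\le C\g\quad(i\ne j),\qquad\av{1234}_\bbH\le C\g^2 .
\end{equation}

For $h\ge1$ let $u_h=(0,h)$, and let $D(r,h)$ be the union of the tiles of $\bbH$ which are disjoint from the hole $\Lambda_r(u_h)$. We use the flux model with $u=u_h$, and write for instance $[13*]$ for $[\sigma_{y_1}\sigma_{y_3}\sigma_*]$. A set of edges whose vertex sources lie on the horizontal axis can be closed up along that axis, and $*$ is one of its sources exactly when the result winds an odd number of times around $u$. So these correlations do not depend on the slope of $\ell$, and do not change if $u$ moves inside the hole above the axis. They are also invariant under reflection in the vertical axis.

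Fix $k$, and recall that $c$ and $C$ do not depend on it.

\medskip\noindent
\textbf{Step 1: the hole costs at most a factor $3$.} We show that, if $s$ is large depending on $k$,
\begin{equation}\label{eq:hole}
\av{13}_{D(k+1,h)}\ge\g/3\qquad\text{for every }h\ge1 .
\end{equation}
The reason is that a path is unlikely to visit both the hole and its mirror image. Let $u=u_h$ and $u'=(-2t,h)$, and let $S,S'$ be the sets of vertices of $\bbH$ within distance $k+1+2L$ of $u,u'$. Then $\bbH\setminus S\subset D(k+1,h)$. For a large finite $G\subset\bbH$, \eqref{eq:avoid} and \eqref{eq:hit} give
\begin{align*}
\av{13}_{G\setminus S}+\av{13}_{G\setminus S'}&\ge\av{13}_G\big(1-\bP_G^{\{y_1,y_3\}}[S\leftrightarrow S']\big)\\
&\ge\av{13}_G-\sum_{v\in S,\,v'\in S'}\av{\sigma_v\sigma_{v'}}_G\av{\sigma_{y_1}\sigma_{y_3}\sigma_v\sigma_{v'}}_G .
\end{align*}
Let $G\to\bbH$. The two terms on the left become equal, by reflection in the vertical line through $y_2$. By \eqref{eq:move}, the sum is at most $C_k\theta\av{\sigma_{y_1}\sigma_{y_3}\sigma_u\sigma_{u'}}_\bbH$. Apply \eqref{eq:gauss}, and shift by $(2t,0)$ the pairs which contain $u'$. This gives
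\begin{align*}
\av{\sigma_{y_1}\sigma_{y_3}\sigma_u\sigma_{u'}}_\bbH&\le\av{13}_\bbH+\av{\sigma_{y_1}\sigma_u}_\bbH\av{\sigma_u\sigma_{y_4}}_\bbH+\av{\sigma_{y_2}\sigma_u}_\bbH\av{\sigma_u\sigma_{y_3}}_\bbH\\
&\le\av{13}_\bbH+\av{14}_\bbH+\av{23}_\bbH\le C\g .
\end{align*}
Hence $2\av{13}_{\bbH\setminus S}\ge(1-C_k\theta)\g$, and \eqref{eq:hole} follows.

\medskip\noindent
\textbf{Step 2: the height of the hole.} Let $a_h=[13]_{D(k+1,h)}$ and $b_h=[13*]_{D(k+1,h)}$. By \eqref{eq:flux} and \eqref{eq:hole}, $a_h+b_h\ge\g/3$. For $h=1$ the hole reaches the axis and must be passed from above, so $a_1=0$. On the other hand, any fixed box of $\bbH$ eventually lies in $D(k+1,h)$ and below $\ell$, so $\liminf_ha_h\ge\g$.

Choose $h$ with $a_h<\g/6\le a_{h+1}$. Then $b_h\ge\g/6$. From now on we work in $D=D(k,h)$, which contains both $D(k+1,h)$ and $D(k+1,h+1)$. Monotonicity and reflection give
\begin{equation}\label{eq:both}
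[13]_D\ge\g/6,\qquad[24*]_D=[13*]_D\ge\g/6 .
\end{equation}

\medskip\noindent
\textbf{Step 3: the first switching.} Sets of edges with sources $\{y_1,y_3\}$ and $\{y_2,y_4,*\}$ contain crossing paths. After two tiles are added, there is a path from $y_1$ to $y_2$, and its source set is $\{y_1,y_2\}$ or $\{y_1,y_2,*\}$. By Lemma~\ref{lem:glue} and reflection,
\[
c\,[13]_D[24*]_D\le[34*]_D[12]_D+[34]_D[12*]_D=2\,[12]_D[12*]_D .
\]
By \eqref{eq:flux} and \eqref{eq:scale}, $[12]_D\le2\av{12}_D\le C\g$. Together with \eqref{eq:both}, this yields
\begin{equation}\label{eq:bend}
[12*]_D=[34*]_D\ge c\g .
\end{equation}

\medskip\noindent
\textbf{Step 4: the second switching.} We claim that
\begin{equation}\label{eq:loop}
c\,[12*]_D[34*]_D\le[1234*]_D\,[\sigma_*]_D .
\end{equation}
Let $\eta_1,\eta_2$ have source sets $\{y_1,y_2,*\}$ and $\{y_3,y_4,*\}$. By Lemma~\ref{lem:glue}, it suffices to find a set of edges with source set $\{*\}$ after adding four tiles. Take paths $\gamma_1\subset\eta_1$ from $y_1$ to $y_2$ and $\gamma_2\subset\eta_2$ from $y_3$ to $y_4$. If some $\gamma_i$ crosses $\ell$ an even number of times, then $\eta_i\setminus\gamma_i$ is such a set. So assume that both cross $\ell$ an odd number of times.

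Take a rectangle based on the axis, large enough to contain $u$, the paths and the tiles they meet. Its double cover branched at $u$ is a closed disc. With the sheets cut along $\ell$, the lifts of the four points appear on its boundary in the order
\[
y_1,\ y_2,\ y_3,\ y_4,\ y_1',\ y_2',\ y_3',\ y_4' .
\]
One lift of $\gamma_1$ joins $y_1$ to $y_2'$. The two lifts of $\gamma_2$ join $y_3$ to $y_4'$ and $y_3'$ to $y_4$. Both of these pairs interlace with $\{y_1,y_2'\}$, so both lifts of $\gamma_2$ cross this lift of $\gamma_1$.

At each of the two crossings, add two tiles which contain the crossing edges. The union of their convex hulls is star-shaped and avoids $u$, so it lifts to the cover, and the lifted tiles connect the lifted edges. Now $y_3$ is connected to $y_3'$ in the cover. A connecting path projects to a closed walk which crosses $\ell$ an odd number of times. The edges which this walk uses an odd number of times have source set $\{*\}$. This proves \eqref{eq:loop}.

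\medskip
Finally, $[1234*]_D\le C\g^2$ by \eqref{eq:flux} and \eqref{eq:scale}. So \eqref{eq:bend} and \eqref{eq:loop} give $[\sigma_*]_D\ge c$. The translate $D-u_h$ is contained in $D_k$, and the proposition follows by monotonicity.\qed

\subsection{Proof of Proposition~\ref{prop:flux} when $m_{\Z^2}>0$}

Let $x=(t,0)$ with $t$ large. A set of edges whose vertex sources are $x$ and $-x$ crosses the line $\ell\cup(-\ell)$ an odd number of times. Rotation by $\pi$ therefore changes the parity of its crossings of $\ell$, and $[\sigma_x\sigma_{-x}]_{D_k}=[\sigma_x\sigma_{-x}\sigma_*]_{D_k}$. By Griffiths' inequality and \eqref{eq:flux},
\[
[\sigma_*]_{D_k}\ge[\sigma_x\sigma_{-x}]_{D_k}\,[\sigma_x\sigma_{-x}\sigma_*]_{D_k}\ge\tfrac14\av{\sigma_x\sigma_{-x}}_{D_k}^2 .
\]
The graph $D_k$ lacks only finitely many edges of $\Z^2$. By Lemma~\ref{lem:mix}(b), the right side tends to $m_{\Z^2}^4/4$ as $t\to\infty$.\qed

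\section{Discussion}

The assumption $\beta\ge\beta_c$ entered only through the polynomial bound of Lemma~\ref{lem:g}(b). The argument does not decide whether there is long-range order at $\beta_c$. The auxiliary result \cite[Theorem 1.3]{ADTW}, on infinitely many odd circuits around the origin, is recovered in Case~2 above when the sourceless current does not percolate. In the other case it is not needed for Theorem~\ref{thm:main}, and we have not reproved it.

Because it relies on ergodicity and compactness, the proof gives no rate of convergence. For weak perturbations of the nearest-neighbor model, power-law error bounds are known \cite{CGG}.

\begin{question}
Is the relative error in Theorem~\ref{thm:main} bounded by a negative power of $d(X)$ for every interaction satisfying (i)--(iii)?
\end{question}

\end{document}
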